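\documentclass[11pt]{amsart}
\usepackage{mathptmx, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\D{\Delta}
\def\fpt{\operatorname{fpt}}
\def\frakm{\mathfrak{m}}
\def\FF{\mathbb{F}}

\begin{document}
\title{The $F$-pure threshold of a determinantal ideal, by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller, Singh, and Varbaro found the $F$-pure threshold of the ideal of size~$t$ minors of a generic matrix. We give a short proof of their formula that uses only row and column operations, Laplace expansion, and the Vandermonde determinant.
\end{abstract}

\maketitle

\section{Introduction}

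Let $X$ be a generic matrix over a field of prime characteristic, and $I_t$ the ideal of its size $t$ minors. We give an elementary and self-contained computation of the $F$-pure threshold of $I_t$.

Takagi and Watanabe~\cite{TW} introduced $F$-pure thresholds as counterparts of log canonical thresholds. We work with the following description, for which see~\cite{MTW}:

\begin{definition}
Let $R$ be a polynomial ring over a field of characteristic $p>0$, and let $\frakm$ be the ideal generated by the variables. For $q=p^e$, write $\frakm^{[q]}$ for the ideal generated by their $q$-th powers. Given a homogeneous ideal $I\subseteq\frakm$, let $\nu_I(q)$ be the largest integer $r$ with $I^r\nsubseteq\frakm^{[q]}$. The \emph{$F$-pure threshold} of $I$ is
\[
\fpt(I)\ =\ \lim_{e\to\infty}\nu_I(p^e)/p^e\,.
\]
\end{definition}

The threshold of $I_t$ was determined by Miller, Singh, and Varbaro~\cite{MSV}; it equals the log canonical threshold found in characteristic zero by Johnson~\cite{Johnson} and Docampo~\cite{Docampo}. Henriques and Varbaro~\cite{HV} reproved the formula while computing the test ideals of sums of products of determinantal ideals, see also~\cite{Varbaro}. These proofs all rest on the theorem of Bruns~\cite{Bruns} that describes the integral closure of $I_t^r$ as an intersection of symbolic powers, and through it on the straightening law. The proof in~\cite{MSV} uses, in addition, the Brian\c con-Skoda theorem and the flatness of Frobenius. We need none of these results, and obtain explicit bounds for each $q$:

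\begin{theorem}
\label{theorem:main}
Let $\FF$ be a field of characteristic $p>0$, and $X=(x_{ij})$ an $m\times n$ matrix of indeterminates. For $1\le t\le m\le n$, let $I_t$ be the ideal of $R=\FF[X]$ generated by the size $t$ minors of $X$, and put
\[
c\ =\ \min_{0\le k\le t-1}\ \frac{(m-k)(n-k)}{t-k}\,.
\]
Then, for each $q=p^e$,
\[
c(q-2)-2\ <\ \nu_{I_t}(q)\ \le\ c(q-1)\,.
\]
In particular, $\fpt(I_t)=c$.
\end{theorem}

Two ideas are taken from~\cite{MSV}. The upper bound comes from examining $I_t$ near a matrix of rank $k$, and the lower bound from the product $\D$ of the minors along the diagonals of $X$, whose initial monomial is square-free. That one polynomial can serve for all $t$ is a feature of~\cite{HV}. What is different here is that powers of $\D$ are placed directly in \emph{ordinary} powers of $I_t$, in every characteristic. To do this we split $\D^2$ into two halves, each a product of minors with nested sets of rows, and write such products as a single determinant.

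\section{The computations}

Call a minor of $X$ \emph{row-initial} if its row indices are $1,\dots,s$ for some $s$. The lemma below takes the place of the theorem of Bruns. In characteristic zero or sufficiently large characteristic, it holds for arbitrary minors by De Concini, Eisenbud, and Procesi~\cite{DEP} and Bruns and Vetter~\cite[Chapter~10]{BV}. In general some condition on the minors is needed, since $I_1I_3\nsubseteq I_2^2$ in characteristic two when $m\ge4$, see~\cite[(10.14)]{BV}. The identity in the proof is a relative of the classical relations of Pl\"ucker and Sylvester; Bruns and Conca~\cite[Section~2]{BC} use an identity of Sylvester type in a similar way, for certain products of principal minors.

\begin{lemma}
\label{lemma:nested}
Suppose $\FF$ is infinite. Let $r$ be a positive integer, and $\mu_1,\dots,\mu_h$ row-initial minors with $h\le r$ and $\sum_u\deg\mu_u\ge rt$. Then $\mu_1\cdots\mu_h\in I_t^r$.
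\end{lemma}

\begin{proof}
Number the minors so that $\deg\mu_1\ge\dots\ge\deg\mu_h$, and let $d_i$ be the number of them that involve row $i$. Then $d_i\le h\le r$, and $\mu_u$ involves row $i$ precisely when $u\le d_i$. Set $L=\sum_id_i=\sum_u\deg\mu_u$.

Let $Y_u$ be the submatrix of $X$ with all $m$ rows and with the columns of $\mu_u$. For $z\in\FF$, consider the $m\times L$ matrix
\[
Y(z)\ =\ \big(\,Y_1\mid zY_2\mid\dots\mid z^{h-1}Y_h\,\big)\,.
\]
Its columns are scalar multiples of columns of $X$, so its size $t$ minors lie in $I_t$.

Choose distinct $z_1,\dots,z_r\in\FF$, and extend this sequence by $z_{\ell+r}=z_\ell$. Let $i_1\le\dots\le i_L$ be the list in which each $i$ occurs $d_i$ times. Define $M$ to be the $L\times L$ matrix whose $\ell$-th row is row $i_\ell$ of $Y(z_\ell)$. We evaluate $\det M$ in two ways.

First, as $L\ge rt$, the matrix $M$ has rows numbered $s,\,s+r,\,\dots,\,s+(t-1)r$ for each $s=1,\dots,r$, and these are rows of $Y(z_s)$. Laplace expansion along these $r$ disjoint sets of $t$ rows gives
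\[
\det M\ \in\ I_t^r\,.
\]

Second, fix $i$ with $d_i>0$. The $d_i$ indices $\ell$ with $i_\ell=i$ are consecutive, and $d_i\le r$, so the corresponding $z_\ell$ are distinct. Hence the Vandermonde matrix with rows $(1,z_\ell,\dots,z_\ell^{d_i-1})$ is invertible over $\FF$. Multiplying these $d_i$ rows of $M$ on the left by its inverse turns them into rows of the form
\[
\big(\,0\mid\dots\mid0\mid\text{row $i$ of $Y_u$}\mid*\mid\dots\mid*\,\big)\,,\qquad u=1,\dots,d_i\,,
\]
with the named entry in block $u$. Do this for each $i$, and then sort the rows by $u$. The result is block upper triangular, and its $u$-th diagonal block consists of the rows $i$ of $Y_u$ with $u\le d_i$; this block has determinant $\mu_u$. Thus $\det M$ is a nonzero scalar multiple of $\mu_1\cdots\mu_h$.
\end{proof}

\begin{notation}
\label{notation}
For $1-m\le d\le n-1$, let $\delta_d$ be the minor of $X$ whose main diagonal consists of all the $x_{ij}$ with $j-i=d$. Set $\D=\prod_d\delta_d$. In the lexicographic order with $x_{11}>x_{12}>\dots>x_{1n}>x_{21}>\dots>x_{mn}$, the initial monomial of a minor is the product of its main diagonal. Each variable lies on one diagonal, so the initial monomial of $\D$ is $\prod_{i,j}x_{ij}$.

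We factor $\D^2=PQ$, where
\[
P\ =\ \prod_{d\ge0}\delta_d\ \prod_{d>n-m}\delta_d
\qquad\text{and}\qquad
Q\ =\ \prod_{d<0}\delta_d\ \prod_{d\le n-m}\delta_d\,.
\]
For $d\ge0$, the minor $\delta_d$ is row-initial, and it involves row $i$ precisely when $d\le n-i$. So $P$ is a product of row-initial minors, and the number of its factors that involve row $i$ is
\begin{equation}
\label{eqn:count}
(n-i+1)+(m-i)\ =\ m+n+1-2i\,.
\end{equation}
The half-turn $x_{ij}\mapsto x_{m+1-i,\,n+1-j}$ is an automorphism of $R$ that preserves $I_t$. It takes $\delta_d$ to $\delta_{n-m-d}$, and hence $P$ to $Q$.
\end{notation}

\begin{example}
For $m=3$ and $n=4$, one has $P=\delta_0\delta_1\delta_2^2\delta_3^2$ and $Q=\delta_{-2}^2\delta_{-1}^2\delta_0\delta_1$. The exponents of the variables in their initial monomials are, respectively,
\[
\begin{pmatrix}1&1&2&2\\0&1&1&2\\0&0&1&1\end{pmatrix}
\qquad\text{and}\qquad
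\begin{pmatrix}1&1&0&0\\2&1&1&0\\2&2&1&1\end{pmatrix}.
\]
The row sums $6,4,2$ of the first array are the numbers~\eqref{eqn:count}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The containment $I_t^r\subseteq\frakm^{[q]}$ says that each monomial in each product of $r$ size $t$ minors has an exponent at least $q$. This depends only on the characteristic, so we may assume that $\FF$ is infinite.

We begin with the upper bound. Fix $k$ with $0\le k\le t-1$, and let $E$ be the $m\times n$ matrix with $1$ in the positions $(1,1),\dots,(k,k)$ and $0$ elsewhere. Over the local ring $S=R/\frakm^{[q]}$, write
\[
X+E\ =\ \begin{pmatrix}A&B\\C&D\end{pmatrix}
\]
with $A$ of size $k\times k$. Modulo $\frakm$, the block $A$ is the identity and the other blocks are zero. So $A$ is invertible, and row and column operations, which preserve the ideal of size $t$ minors, bring $X+E$ to the form
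\[
\begin{pmatrix}1&0\\0&Z\end{pmatrix}\,,\qquad\text{where }\ Z=D-CA^{-1}B\ \text{ has entries in }\frakm S\,.
\]
Let $J$ be the ideal of $S$ generated by the $(m-k)(n-k)$ entries of $Z$. A size $t$ minor of the last matrix uses at least $t-k$ of the last $m-k$ rows, and hence lies in $J^{t-k}$. Each entry of $Z$ has $q$-th power zero, so the pigeonhole principle gives $J^{r(t-k)}=0$ whenever
\[
r(t-k)\ >\ (m-k)(n-k)(q-1)\,.
\]
For such $r$, each product of $r$ size $t$ minors of $X+E$, taken in $R$, lies in the homogeneous ideal $\frakm^{[q]}$. So does its component of degree $rt$, which is the corresponding product of minors of $X$. Thus $I_t^r\subseteq\frakm^{[q]}$. Choosing $k$ to attain the minimum $c$, we get $\nu_{I_t}(q)\le c(q-1)$.

For the lower bound we may assume that $q\ge3$. Set
\[
N=\lfloor(q-1)/2\rfloor\qquad\text{and}\qquad r=\lfloor cN\rfloor\,;
\]
these are positive, as $c\ge1$. We claim that $P^N\in I_t^r$.

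Among the row-initial minors whose product is $P^N$, keep the $r$ largest, or all of them if there are fewer than $r$. By~\eqref{eqn:count}, the number of those kept that involve row $i$ is the smaller of $r$ and $N(m+n+1-2i)$. The latter decreases with $i$; say it exceeds $r$ precisely for $i\le k$, where $0\le k\le m$. The degrees of the minors kept then add up to
\[
kr+N\sum_{i=k+1}^m(m+n+1-2i)\ =\ kr+N(m-k)(n-k)\,.
\]
This is at least $rt$: that is clear if $k\ge t$, while if $k<t$, the definition of $c$ gives
\[
N(m-k)(n-k)\ \ge\ Nc(t-k)\ \ge\ r(t-k)\,.
\]
The claim now follows from Lemma~\ref{lemma:nested}.

Applying the half-turn, we have $Q^N\in I_t^r$ as well, so
\[
\D^{2N}\ =\ P^NQ^N\ \in\ I_t^{2r}\,.
\]
The initial monomial of $\D^{2N}$ is $\prod_{i,j}x_{ij}^{2N}$, and $2N<q$, so $\D^{2N}\notin\frakm^{[q]}$. Therefore
\[
\nu_{I_t}(q)\ \ge\ 2r\ >\ 2cN-2\ \ge\ c(q-2)-2\,.
\]
The two bounds together show that $\nu_{I_t}(q)/q$ tends to $c$.
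\end{proof}

\end{document}
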